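# Computing Centerflats and Bounding Their Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukh, Matoušek and Nivasch conjectured that every set of $n$ points in $\mathbb R^d$ has a $k$-flat of Tukey depth at least $\frac{k+1}{d+k+1}n-O(1)$. We show that even the order of magnitude of this bound is wrong. For any fixed $\epsilon>0$ and all $d$ large in terms of $k\ge1$, there are arbitrarily large point sets in which every $k$-flat has depth $O(k^{2/3+\epsilon}n/d)$. We also show that the conjecture holds up to a logarithmic factor, by giving a randomized polynomial-time algorithm that computes a $k$-flat of depth $\Omega(kn/(d\log(2d/k)))$. Thus the largest factor by which the conjecture fails in $\mathbb R^d$ is $(\log d)^{\Theta(1)}$.

## 1 Introduction

Consider an $n$-point set $S\subset\mathbb R^d$ and a $k$-flat $F$, that is, an affine subspace of dimension $k$. The *(Tukey) depth* of $F$ is the least value of $|H\cap S|$ over all closed halfspaces $H\supseteq F$. For $k=0$, Rado's theorem [18] guarantees a point of depth at least $n/(d+1)$, a *centerpoint*. The centerpoints form the *center region*.

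A centerpoint is a robust and affinely invariant summary of a data set. In high dimensions its guarantee is weak, since deleting about $n/d$ points may leave it outside the convex hull of the data. It is natural to ask how much is gained by summarizing the data with a line, a plane or a flat of higher dimension. The guaranteed relative depth of a $k$-flat is

$$\Delta(k,d)=\inf_S\ \max_F\ \frac{\operatorname{depth}(F)}{|S|},$$

where $S$ ranges over the nonempty finite subsets of $\mathbb R^d$ and $F$ over the $k$-flats.

The *centerflat conjecture* of Bukh, Matoušek and Nivasch [3] asserts that

$$\Delta(k,d)=\frac{k+1}{d+k+1}.$$

For $k\ll d$, it says that each additional dimension of the flat is worth as much depth as one centerpoint. In this paper we show that the guaranteed depth grows sublinearly in $k$ in high dimensions. We also show that the loss is never more than logarithmic in $d$.

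**Previous work.** Deep points are well understood. In fixed dimension, a deepest point can be found in $O(n\log n+n^{d-1})$ expected time [5]. Oh and Ahn [17] compute the whole center region in $\mathbb R^3$ in $O(n^2\log^4n)$ time. They also study a colored variant and ask for methods that work in high dimensions. When $d$ is part of the input, Cherapanamjeri [6] approximates a point of depth $\Omega(n/d)$ in polynomial time. A recent preprint of Hajiaghayi [13] computes an exact Tverberg point, and hence a centerpoint, in randomized polynomial time.

Much less has been published about flats. The conjectured value is correct for $k=0$ and $k=d-1$. It is a lower bound for $k=d-2$ [3], and Bukh and Nivasch [4] proved that it is an upper bound for $k=1$.

For general $k$, projecting to $\mathbb R^{d-k}$ and taking a centerpoint gives the *Rado bound* $\Delta(k,d)\ge 1/(d-k+1)$. Magazinov and Pór [15] improved it by the additive term $1/(3(d-k+1)^3)$ for $1\le k\le d-2$. They also note that a theorem of Klartag [14] gives $\Delta(k,d)\to1/2$ when $d-k$ is fixed and $d\to\infty$. For $k\le d/2$, all these lower bounds are $O(1/d)$, whereas the conjecture predicts $\Theta(k/d)$.

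**Our result.** Our main result is that, for any fixed $0<\epsilon<1/3$ and all $1\le k<d$,

$$\Delta(k,d)=O\Big(\frac kd\,\mu^{-1/3+\epsilon}\Big),\qquad\text{where }\ \mu=\min\Big\{k+1,\ \frac{\log d}{\log(k+1)}\Big\}.$$

In particular, $\Delta(k,d)=O(k^{2/3+\epsilon}/d)$ for large $d$. So the conjecture remains false if its value is multiplied by any positive constant.

We also prove that, for all $1\le k<d$,

$$\Delta(k,d)=\Omega\Big(\frac{k}{d\log(2d/k)}\Big),$$

and we compute a flat of this depth in randomized polynomial time. For $k=d/2$, this raises the guaranteed depth from $\Omega(n/d)$ to $\Omega(n)$. By the two bounds, the largest ratio of the conjectured value to the true value in $\mathbb R^d$ lies between $(\log d)^{1/3-o(1)}$ and $O(\log d)$.

The proof of the main result has three parts. First, we construct a point set whose region of depth two satisfies a sparse random system of inequalities. Second, we show that after few coordinates are set to zero, almost all coordinates fall into a limited number of nearly identical classes on the nonnegative part of any given flat. Third, we show that a random system is incompatible with any such partition into classes. Hence deleting few points makes the flat miss the region of depth two, and Helly's theorem finishes the proof.

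Several tools are borrowed. The random system is Gallager's ensemble of sparse codes [10]. The union bound over colorings is in the spirit of the entropy inequalities for random regular graphs [2]. Lemma 5 uses the planting idea from proofs of the spread lemma [1, 16]. Lemma 8 pushes caps of a convex body along their normals, as in Dudley's approximation of convex bodies [8].

The lower bound combines the Forster transform [9] with the method of random sections [11, 12]. Normalizations of this kind were applied to marginals in [14] and to centerpoints in [6].

## 2 Preliminaries

We write $\mathsf{CH}(A)$ for the convex hull of $A$, and $\log$ for the logarithm to base two. Throughout, $r=k+1$.

**Depth and convex hulls.** A flat and a polytope that are disjoint can be strictly separated by a hyperplane. This gives another description of depth.

**Observation 1.** *The depth of a flat $F$ is the smallest size of a set $R\subseteq S$ with $F\cap\mathsf{CH}(S\setminus R)=\emptyset$.*

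In particular, the points of depth at least two are those that lie in $\mathsf{CH}(S\setminus\{p\})$ for every $p\in S$.

**Lemma 2.** *Let $R\subseteq S$. If a $k$-flat $F$ contains no point of depth at least two with respect to $S\setminus R$, then the depth of $F$ with respect to $S$ is at most $|R|+r$.*

*Proof.* We may assume that $S'=S\setminus R$ is nonempty. The convex sets $F\cap\mathsf{CH}(S'\setminus\{p\})$, for $p\in S'$, have no common point. By Helly's theorem in $F$, some $r$ or fewer of them have no common point. Deleting the corresponding points from $S'$ leaves a set whose convex hull misses $F$. ∎

No point has depth two with respect to the $d+1$ vertices of a simplex. So Lemma 2 gives

$$\Delta(k,d)\le r/(d+1).\tag{1}$$

**Replacing points by clouds.** By the next lemma, the infimum defining $\Delta(k,d)$ may be restricted to arbitrarily large sets in general position. Thus an additive term $O(1)$ in the conjecture does not affect our counterexamples.

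**Lemma 3.** *Suppose that no $k$-flat has depth more than $h$ with respect to $S$. If every point of $S$ is replaced by $m$ points sufficiently close to it, then no $k$-flat has depth more than $mh$.*

*Proof.* We may assume that $h$ is an integer less than $|S|$. The function

$$F\mapsto\max_{|R|=h}\operatorname{dist}\big(F,\mathsf{CH}(S\setminus R)\big)$$

is continuous, and it is positive by Observation 1. It is at least one outside the compact set of flats within distance one of $\mathsf{CH}(S)$. Hence its infimum is positive, and any smaller radius works for the clouds. ∎

## 3 A Point Set without Deep Flats in $\mathbb R^d$

In this section we construct a set of far more than $d$ points in which every $k$-flat has depth at most $3r$.

Fix $0<\epsilon<1/3$ and let $\mu=\min\{r,\log d/\log r\}$. Until Theorem 10, we assume that $\mu$ is sufficiently large in terms of $\epsilon$. Let

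$$M=\lfloor\mu^{1/3-\epsilon}\rfloor,\quad \ell=\lceil M^{1+\epsilon}\rceil,\quad t=M\ell,\quad b=\lceil r^{\epsilon}\rceil,\quad Q=\lfloor r^{100M\log t}\rfloor,$$

and let $N$ be the largest multiple of $t$ not exceeding $d/4$. Up to a constant, $M$ is the factor we gain over (1).

As $\mu\to\infty$, we have $M\log t=o(\ell)$. We also have $Mt\log t=o(\mu^{1-2\epsilon})$, because $(1/3-\epsilon)(3+\epsilon)<1-2\epsilon$. Using $\mu\le r$ and $\mu\log r\le\log d$, we obtain

$$t\le r,\qquad 4b^2t\log t\le \frac rM,\qquad b^{\ell/8}\ge6Qt^4,\qquad N\ge\max\Big\{\frac d5,\ (Q+1)^{2t}\Big\}.\tag{2}$$

We may also assume that $\ell$, $t$ and $b$ exceed any given absolute constant.

### 3.1 The Construction

Let $X$ be a set of $N$ elements, which we call *sites*. A *block* is an ordered $t$-tuple of distinct sites. We take $\ell$ partitions of $X$ into blocks, to be chosen in Section 3.2. Every site lies in $\ell$ blocks, and there are $\ell N/t=N/M$ blocks in total.

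We use one coordinate $w_x$ for each site $x$. We also use three coordinates for each pair $(B,j)$, where $B$ is a block and $1\le j\le M$. This makes $4N\le d$ coordinates. Any remaining coordinates are zero for all our points.

For $x\in X$ and $1\le j\le M$, we define the point $p_{x,j}$ as follows.

- Its coordinate $w_x$ is $1$.
- If $x$ is the $i$th site of a block $B$, its three coordinates for $(B,j)$ are $(1,i,i^2)$.
- All its other coordinates are $0$.

Let $S$ be the set of these $MN$ points.

The *weight vector* of a point of $\mathbb R^d$ is the vector $w\in\mathbb R^X$ of its site coordinates. We call $w$ *balanced* if $w\ge0$ and

$$w_x\le t^3\max_{y\in B,\ y\ne x}w_y\qquad\text{for every block }B\text{ and every }x\in B.$$

**Lemma 4.** *The weight vector of any point of depth at least two with respect to $S$ is balanced, and its entries sum to one.*

*Proof.* Write the point as a convex combination $z=\sum\lambda_{x,j}p_{x,j}$. Then $w_x=\sum_j\lambda_{x,j}$, so the weights are nonnegative and sum to one.

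Fix a block $B=(x_1,\dots,x_t)$ and an index $i$. Let $q(s)=(s-i)^2-1$. For each $j$, some linear function $g_j$ of the three coordinates for $(B,j)$ takes the value $q(s)$ at $p_{x_s,j}$ for all $s$. It vanishes at the other points of $S$.

Thus $g_j$ is nonnegative on $S\setminus\{p_{x_i,j}\}$. Since $z$ lies in the convex hull of this set, $g_j(z)\ge0$. Summing over $j$ gives

$$0\le\sum_{j}\sum_{s}q(s)\lambda_{x_s,j}=\sum_sq(s)\,w_{x_s}\le-w_{x_i}+t^2\sum_{s\ne i}w_{x_s}.\qquad∎$$

Deleting the $M$ points $p_{x,1},\dots,p_{x,M}$ forces $w_x=0$ on the convex hull. In view of Lemma 2, our task is therefore the following. Given a linear subspace $L\subseteq\mathbb R^X$ of dimension at most $r$, find $O(r/M)$ sites such that no nonzero balanced vector of $L$ vanishes on all of them.

### 3.2 Choosing the Blocks

We need the blocks to behave well under every coloring of the sites with a limited number of colors. A *pattern* is a tuple of colors. Given a set $\mathcal P$ of patterns, we say that a set $Z$ of colors *implies* a color $c$ if some pattern in $\mathcal P$ has $c$ in one position and colors of $Z$ in all other positions.

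The following lemma says that if small sets imply few colors, then $\mathcal P$ is exponentially small.

**Lemma 5.** *Let $\nu$ be a probability distribution on a finite set $U$ of colors, and let $\mathcal P\subseteq U^j$. Suppose that every set of at most $bj$ colors implies a set of colors of measure at most $1/b$. Then $\nu^j(\mathcal P)\le(2/b)^j$.*

*Proof.* Assume that $\pi=\nu^j(\mathcal P)$ is positive. Fill an array of $j$ rows and $b$ columns with independent samples from $\nu$. A *path* selects one entry from each row. It is *good* if its colors form a pattern of $\mathcal P$.

Let $G$ be the number of good paths. Let $\mathcal E$ be the event that the first column is good, so that $\Pr[\mathcal E]=\pi$. By symmetry among the $b^j$ paths,

$$b^j\pi\,\mathbb E[1/G\mid\mathcal E]=\Pr[G>0]\le1.$$

Now condition on $\mathcal E$. An entry outside the first column still has distribution $\nu$ and is independent of all other entries. It lies on a good path only if its color is implied by the colors of the other entries. This has probability at most $1/b$.

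Hence the number $g_i$ of entries of row $i$ that lie on good paths satisfies $\mathbb E[g_i\mid\mathcal E]\le2$. Since $G\le g_1\cdots g_j$, two applications of Jensen's inequality give

$$\mathbb E[1/G\mid\mathcal E]\ge\exp\Big(-\sum_i\mathbb E[\ln g_i\mid\mathcal E]\Big)\ge2^{-j}.$$

The two displayed inequalities prove the lemma. ∎

We say that a site $x$ of a set $A\subseteq X$ is *crowded* in $A$ if each of its $\ell$ blocks contains another site of $A$.

**Lemma 6.** *The $\ell$ partitions can be chosen so that the following hold.*

*(a) In every set $A$ of at most $N/t^3$ sites, at most $|A|/2$ sites are crowded.*

*(b) Color the sites with $0,1,\dots,Q$ in any way, and let $U\subseteq\{1,\dots,Q\}$. Let $u$ be the number of sites with a color in $U$. Suppose that $u\ge N/t^4$ and that at most $2u$ sites have a nonzero color. Let $O$ be any set of at most $N/t^7$ sites, and let $\mathcal P$ be the set of patterns of the blocks disjoint from $O$. Then there is a set $Z$ of at most $bt$ colors such that more than $u/b$ sites have a color that belongs to $U$ and is implied by $Z$.*

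*Proof.* We obtain each partition independently, by arranging the sites in uniformly random order and cutting the sequence into $N/t$ blocks. We show that each of (a) and (b) fails with probability less than $1/2$.

**Property (a).** Fix a set $A$ of size $j$ with $1\le j\le N/t^3$. Place its sites in one partition, one at a time. Each lands in a block holding an earlier site of $A$ with conditional probability at most $2jt/N$.

If more than $j/2$ sites are crowded, this happens at least $j/4$ times in every partition. For one partition, the probability of that is at most

$$2^j(2jt/N)^{j/4}=(32tj/N)^{j/4}\le(j/N)^{j/8}.$$

Since $\ell\ge16$, property (a) fails with probability at most

$$\sum_{1\le j\le N/t^3}(eN/j)^j(j/N)^{2j}\le\sum_{j\ge1}(e/t^3)^j<1/2.$$

**Property (b) for a fixed coloring.** Fix a coloring and a set $U$ as in the statement. Call a set $\mathcal P\subseteq\{0,\dots,Q\}^t$ *poor* if no set $Z$ satisfies the conclusion of (b) for $\mathcal P$. Fix a poor set $\mathcal P$. We bound the probability that all but at most $N/t^7$ blocks of one random partition have their patterns in $\mathcal P$.

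Reveal the positions of the sites whose colors are not in $U$. Call the other $u$ positions *open*. Let $\nu$ be the distribution of colors among the $u$ unrevealed sites.

The colors in the open positions are distributed as independent samples from $\nu$, conditioned on each color $c$ appearing exactly $u\nu(c)$ times. This vector of multiplicities is a most likely one, and there are at most $(N+1)^Q$ such vectors. So we may treat the colors as independent at the price of a factor $(N+1)^Q$.

Consider a block with $j\ge1$ open positions, and the set of all ways to fill them that give a pattern of $\mathcal P$. This set satisfies the hypothesis of Lemma 5. Otherwise, adding the $t-j$ revealed colors of the block to a violating set would give a set $Z$ of at most $bt$ colors, showing that $\mathcal P$ is not poor. Hence the block gets a pattern of $\mathcal P$ with probability at most $(2/b)^j$.

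There are at most $(et^7)^{N/t^7}$ ways to choose the exceptional blocks. They contain at most $N/t^6\le u/2$ open positions. So the probability in question is at most

$$(N+1)^Q\,(et^7)^{N/t^7}\,(2/b)^{u/2}\le(4/b)^{u/2}\le b^{-u/4}.$$

Here each of the first two factors is at most $2^{u/4}$, because $u\ge N/t^4$, $Qt^4\le\sqrt N$ and $t$ is large.

**The union bound.** Suppose that (b) fails. Then for some coloring, some $U$ and some poor $\mathcal P$, the event above occurs in all $\ell$ partitions, since $O$ meets at most $N/t^7$ blocks of each.

For a given $u$, there are at most $(eQt^4)^{2u}$ colorings with at most $2u$ sites of nonzero color. By (2), there are at most $2^{Q+(Q+1)^t}\le2^u$ pairs $(U,\mathcal P)$, and $b^{-u\ell/4}\le(6Qt^4)^{-2u}$. Thus (b) fails with probability at most

$$\sum_{u\ge2}(2e^2/36)^u<1/2.\qquad∎$$

From now on, the blocks are those given by Lemma 6.

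### 3.3 Subprocedure: Coloring the Sites

Let $L\subseteq\mathbb R^X$ be a subspace of dimension at most $r$. We first set aside a few sites, so that no vector of $L$ has an isolated peak among the others.

**Lemma 7.** *There is a set $O$ of at most $N/t^7$ sites with the following property. For $w\in L$, let $\|w\|=\max_{x\notin O}|w_x|$. Then every $w\in L$ satisfies $|w_x|\ge\|w\|/r$ for more than $N/r^9$ sites $x$.*

*Proof.* Regard each site $x$ as the linear functional $w\mapsto w_x$ on $L$. We repeat the following step $h=\lfloor N/r^8\rfloor$ times. Among the remaining sites, choose a basis of their span whose determinant has maximum absolute value, and move it to $O$. Then $|O|\le rh\le N/t^7$.

By Cramer's rule, a site outside $O$ is a combination of the sites of each chosen basis with coefficients in $[-1,1]$. So if $\|w\|>0$, each of the $h$ disjoint bases contains a site with $|w_x|\ge\|w\|/r$. Finally, $h>N/r^9$ by (2). The case $\|w\|=0$ is trivial. ∎

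The next lemma is the geometric core of the proof. The usual covering bound for $r$-dimensional vectors needs a number of colors exponential in $r$. Nonnegativity lets us reduce the exponent to $M$ by setting only $r/M$ coordinates to zero. Let

$$\eta=t^{-47\log r}.$$

**Lemma 8.** *There are a set $J_0\subseteq X\setminus O$ of at most $r/M$ sites and a coloring of $X\setminus O$ with colors $1,\dots,Q$ with the following property. If $w\in L$ is nonnegative and vanishes on $J_0$, then $|w_x-w_y|\le\eta\|w\|$ for any two sites $x,y$ of the same color.*

*Proof.* Let $L'$ be the space of restrictions of the vectors of $L$ to $X\setminus O$. We may assume that $L'\ne\{0\}$. In this proof, all sites are outside $O$ and all volumes are measured in $L'$.

Let $\delta=\eta^2/(64r^3)$. For a set $J$ of sites, define

$$K(J)=\{w\in L' : -\delta\le w_x\le1\text{ for all }x,\ \text{ and }\ w_x\le\delta\text{ for all }x\in J\}.$$

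**Choosing $J_0$.** Every $K(J)$ is contained in the unit ball of $\|\cdot\|$ and contains the ball of radius $\delta$. Hence $\operatorname{vol}K(J)\ge\delta^r\operatorname{vol}K(\emptyset)$.

Start with $J=\emptyset$. As long as some site $x$ satisfies $\operatorname{vol}K(J\cup\{x\})<\delta^M\operatorname{vol}K(J)$, add it to $J$. This stops after at most $r/M$ steps. Let $J_0$ be the resulting set, and let $K=K(J_0)$. For every site $x$, the cap $C_x=K(J_0\cup\{x\})$ has volume at least $\delta^M\operatorname{vol}K$.

**Pushing the caps outward.** By John's theorem, $L'$ has an inner product for which $K$ contains a Euclidean unit ball and lies in the concentric ball of radius $r$. Denote its norm by $|\cdot|$, and define $a_x\in L'$ by $w_x=\langle a_x,w\rangle$. Since $w_x$ varies by at most two on $K$, we have $|a_x|\le1$.

Let $C'_x=C_x-a_x/r$. All these translates lie in the copy of $K$ dilated by the factor $1+1/r$ about the center of the ball. That copy has volume at most $e\operatorname{vol}K$. Thus a maximal family of pairwise disjoint translates has at most $e\delta^{-M}\le Q$ members. We color each site $x$ by a member of this family that intersects $C'_x$.

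**Comparing sites of the same color.** Suppose that $C'_x$ and $C'_y$ intersect. Then $v-v'=(a_x-a_y)/r$ for some $v\in C_x$ and $v'\in C_y$. Therefore

$$\frac{|a_x-a_y|^2}{r}=\langle a_x-a_y,\,v-v'\rangle=(v_x-v'_x)+(v'_y-v_y)\le4\delta.$$

By the triangle inequality, any two sites $x,y$ of the same color satisfy $|a_x-a_y|\le4\sqrt{r\delta}$.

Now let $w$ be as in the statement. We may assume that $\|w\|=1$. The restriction of $w$ lies in $K$. Since $0\in K$, this restriction has Euclidean length at most $2r$. Hence $|w_x-w_y|\le8r\sqrt{r\delta}=\eta$. ∎

### 3.4 Main Procedure: Eliminating the Balanced Vectors

We now combine the coloring with the two properties of the blocks.

**Lemma 9.** *For every subspace $L\subseteq\mathbb R^X$ of dimension at most $r$, there is a set $J$ of at most $2r/M$ sites such that no nonzero balanced vector of $L$ vanishes on $J$.*

*Proof.* Take $O$, $J_0$ and the coloring from Lemmas 7 and 8. Give the sites of $O$ the color $0$, and start with $J=J_0$.

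**Constructing $J$.** We proceed in phases until at most $2N/t^4$ sites have a nonzero color. Suppose that a phase starts with $m>2N/t^4$ such sites. Initially, let $U$ be the set of their colors. While at least $m/2$ sites have a color in $U$, we do the following.

1. Apply Lemma 6(b) to obtain a set $Z$ of at most $bt$ colors.
2. For each nonzero color of $Z$ that is in use, add one site of that color to $J$.
3. Remove from $U$ all colors implied by $Z$.

When this loop ends, we recolor with $0$ all sites whose colors were removed from $U$. This completes the phase.

Each iteration removes the colors of more than $m/(2b)$ sites, so a phase has at most $b$ iterations. Each phase at least halves the number of sites of nonzero color, so there are at most $4\log t$ phases. By (2),

$$|J|\le r/M+4b^2t\log t\le2r/M.$$

**Most weights are small.** Let $w\in L$ be balanced and vanish on $J$. We claim that every site outside $O$ that has color $0$ after phase $i$ has weight at most $t^{4i}\eta\|w\|$. For $i=0$, there is no such site.

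Consider a color $c$ removed in phase $i$. It is implied by one of the sets $Z$ of that phase. So some block disjoint from $O$ has a site $x$ of color $c$, and each of its other sites either has color $0$ at the start of the phase or shares a nonzero color with a site of $J$.

By induction and Lemma 8, these other sites have weight at most $t^{4(i-1)}\eta\|w\|$. Since $w$ is balanced, $w_x\le t^{4i-1}\eta\|w\|$. By Lemma 8 again, every site of color $c$ has weight at most $(t^{4i-1}+1)\eta\|w\|\le t^{4i}\eta\|w\|$. This proves the claim.

**All weights are zero.** Let $\tau=t^{16\log t}\eta\|w\|$, and define

$$A_i=\{x\in X: w_x>t^{3i}\tau\}\qquad\text{for }i\ge0.$$

By the claim, $|A_0|\le2N/t^4+|O|\le N/t^3$. Since $w$ is balanced, every site of $A_{i+1}$ is crowded in $A_i$. Lemma 6(a) therefore gives $|A_i|\le2^{-i}N$ for all $i$.

Suppose that $\|w\|>0$, and take $i=\lceil9\log r\rceil\le10\log r$. Then $|A_i|\le N/r^9$. On the other hand, since $t\le r$,

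$$t^{3i}\tau\le t^{46\log r}\eta\|w\|=t^{-\log r}\|w\|<\|w\|/r.$$

This contradicts Lemma 7.

Hence $\|w\|=0$, and so $\tau=0$. Then every $A_i$ equals the support of $w$. As $|A_i|\le2^{-i}N$ for all $i$, we conclude that $w=0$. ∎

**Theorem 10.** *For every $0<\epsilon<1/3$ there is a constant $C_\epsilon$ such that, for all $1\le k<d$,*

$$\Delta(k,d)\le C_\epsilon\,\frac kd\,\min\Big\{k+1,\ \frac{\log d}{\log(k+1)}\Big\}^{-1/3+\epsilon}.$$

*Proof.* If $\mu$ is bounded in terms of $\epsilon$, this follows from (1). Otherwise, consider the set $S$ of Section 3.1 and any $k$-flat $F$.

The weight vectors of the points of $F$ span a subspace $L$ of dimension at most $r$. Let $J$ be the set given by Lemma 9. Let $R$ consist of the points $p_{x,j}$ with $x\in J$, so that $|R|=M|J|\le2r$.

Suppose that a point of $F$ has depth at least two with respect to $S\setminus R$. Its weight vector lies in $L$ and vanishes on $J$. The point also has depth at least two with respect to $S$, so its weight vector is nonzero and balanced by Lemma 4. This contradicts the choice of $J$.

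By Lemma 2, the depth of $F$ is at most $3r$. Since $|S|=MN\ge Md/5$, we obtain $\Delta(k,d)\le15r/(Md)$. ∎

**Corollary 11.** *For any fixed $\epsilon>0$, all $k\ge1$ and all $d\ge(k+1)^{k+1}$, there are arbitrarily large sets of $n$ points in general position in $\mathbb R^d$ in which every $k$-flat has depth $O(k^{2/3+\epsilon}n/d)$. Moreover, $\Delta(k,d)=o(k/d)$ whenever $k\to\infty$ and $k=d^{o(1)}$.*

## 4 Computing a Deep Flat in $\mathbb R^d$

In this section we show that no construction can gain more than a logarithmic factor. Let $S$ be a set of $n>d$ points in general position, and let $1\le k<d$. Put

$$D=d+1,\qquad\alpha=\frac{k}{3000\,D\ln(eD/k)}.$$

We compute a $k$-flat of depth more than $\alpha n$. We use real arithmetic with square roots, and we assume that standard Gaussian numbers can be sampled. We need two known results.

**Lemma 12** (Forster [9]; Diakonikolas, Tzamos and Kane [7]). *Let $y_1,\dots,y_n\in\mathbb R^D$, with $n\ge D$, be such that any $D$ of them are linearly independent. Then there is an invertible matrix $A$ for which the unit vectors $\hat y_i=Ay_i/|Ay_i|$ satisfy*

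$$\tfrac12I\preceq\frac Dn\sum_i\hat y_i\hat y_i^{\mathsf T}\preceq\tfrac32I.$$

*Such a matrix can be found with high probability in time polynomial in $n$ and $D$.*

The *Gaussian width* of a set $T\subset\mathbb R^D$ is $\omega(T)=\mathbb E\sup_{u\in T}\langle g,u\rangle$, where $g$ is a standard Gaussian vector.

**Lemma 13** (Gordon [12], with Gaussian concentration). *Let $T$ be a closed set of unit vectors in $\mathbb R^D$ such that $s=k/\sqrt{k+1}-\omega(T)$ is positive. Let $G$ be a $k\times D$ matrix of independent standard Gaussian entries. Then the kernel of $G$ meets $T$ with probability at most $e^{-s^2/2}$.*

**The algorithm.** We apply Lemma 12 to the vectors $(1,p)$ for $p\in S$. Its output can be checked, so we repeat until it succeeds. We then multiply the resulting unit vectors by the inverse square root of the matrix in the middle of its inequality.

This gives vectors $v_p=c_pA'(1,p)$, with $c_p>0$ and $A'$ invertible, such that

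$$|v_p|^2\le2,\qquad\frac Dn\sum_{p}v_pv_p^{\mathsf T}=I.\tag{3}$$

Next, we sample a $k\times D$ Gaussian matrix $G$. We choose a $(d-k)$-dimensional subspace $W$ of the kernel of $G$ that is orthogonal to $\sum_pv_p$. Each $u\in W$ defines an affine function $f_u(z)=\langle u,A'(1,z)\rangle$. We return the set $F$ of common zeros of these functions.

For a nonzero $u\in W$, the numbers $\langle u,v_p\rangle=c_pf_u(p)$ sum to zero and are not all zero. So $f_u$ is not constant, and it follows that $F$ is a $k$-flat.

**The analysis.** Let $T$ be the set of unit vectors $u\in\mathbb R^D$ with

$$\frac1n\sum_p|\langle u,v_p\rangle|\le2\sqrt{\alpha/D}.$$

**Lemma 14.** *If $W\cap T=\emptyset$, then $F$ has depth more than $\alpha n$. If $T$ is nonempty, then $\omega(T)\le\sqrt k/4$.*

*Proof.* Every closed halfspace containing $F$ contains $\{f_u\ge0\}$ for some unit vector $u\in W$. Suppose that it contains at most $\alpha n$ points of $S$. By (3) and the Cauchy–Schwarz inequality, the positive parts of the numbers $\langle u,v_p\rangle$ have average at most $\sqrt{\alpha/D}$. These numbers sum to zero, so $u\in T$. This proves the first claim.

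For the second claim, let $s=2\sqrt{\ln(1/\alpha)}$ and $h_p=\max\{|\langle g,v_p\rangle|-s,\,0\}$. For every $u\in T$, equation (3) and the Cauchy–Schwarz inequality give

$$\langle g,u\rangle=\frac Dn\sum_p\langle g,v_p\rangle\langle u,v_p\rangle\le2s\sqrt{\alpha D}+\Big(\frac Dn\sum_ph_p^2\Big)^{1/2}.$$

The variable $\langle g,v_p\rangle$ is Gaussian with variance $\sigma^2\le2$. Therefore $\mathbb E\,h_p^2\le\sigma^2e^{-s^2/(2\sigma^2)}\le2\alpha$. Taking expectations, we obtain

$$\omega(T)\le\sqrt{\alpha D}\,\Big(4\sqrt{\ln(1/\alpha)}+\sqrt2\Big)\le\sqrt{18\,\alpha D\ln(e/\alpha)}.$$

Since $\ln(e/\alpha)\le(2+\ln3000)\ln(eD/k)$, the last expression is at most $\sqrt k/4$. ∎

We have $k/\sqrt{k+1}\ge\sqrt{k/2}$. So by Lemmas 13 and 14, the algorithm fails with probability at most $e^{-k/10}$. In particular, a flat of depth more than $\alpha n$ exists. By Lemma 3, sets in general position suffice for bounding $\Delta(k,d)$ from below.

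**Theorem 15.** *For all $1\le k<d$,*

$$\Delta(k,d)\ge\frac{k}{3000\,(d+1)\ln(e(d+1)/k)}.$$

*Given $n>d$ points in general position, a $k$-flat of at least this relative depth can be computed with probability at least $1-e^{-k/10}$, in expected time polynomial in $n$ and $d$.*

Combining this with Theorem 10 for $k=\lceil\log d\rceil$ gives the following.

**Corollary 16.** *As $d\to\infty$,*

$$(\log d)^{1/3-o(1)}\ \le\ \max_{1\le k<d}\ \frac{(k+1)/(d+k+1)}{\Delta(k,d)}\ \le\ O(\log d).$$

## 5 Conclusion

We showed that the guaranteed depth of a $k$-flat is $O(k^{2/3+\epsilon}n/d)$ in high dimensions, so the centerflat conjecture fails by an unbounded factor. We also showed that this factor is $O(\log(2d/k))$ for every $k$, and that a flat attaining this guarantee can be computed in randomized polynomial time.

The two bounds do not match. The exponent of the logarithm in Corollary 16 is only known to lie between $1/3$ and $1$. Theorem 10 does not improve the order of (1) when $k\ge d^{c}$ for a constant $c>0$, and we do not know whether $\Delta(k,d)=o(k/d)$ whenever both $k$ and $d/k$ tend to infinity. Finally, for fixed $k$ and very large $d$, Theorem 15 is weaker than the Rado bound. We do not know whether $\liminf_{d\to\infty}d\,\Delta(k,d)$ tends to infinity with $k$.
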